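\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\hp}{\widehat{\pi}_1}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title{Complete quantum invariants of knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove converses to the theorem of G\"ug\"umc\"u and Kauffman that solutions of the Yang-Baxter equation give matrix invariants of Morse knotoids. Taken over an explicit family of permutation solutions, these matrices are a complete invariant of knotoids in $S^2$. Taken over all solutions, they classify the Morse knotoids whose leg lies in the unbounded region. After the endpoints are joined to infinity by auxiliary strands, the same state sums classify all Morse knotoids and all knotoids in $\mathbb{R}^2$. The proofs use recent profinite rigidity theorems of Xu and of Biswas and Singh.
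\end{abstract}
\maketitle

\section{Introduction}

A \textit{knotoid} is a knot diagram with two loose ends, the leg and the head, considered up to Reidemeister moves that stay away from the ends \cite{Tu}. It may be drawn in the sphere or in the plane. A planar diagram in general position with respect to the height function is a \textit{Morse knotoid diagram}, and it can be read from bottom to top as a sequence of cups, caps and crossings. G\"ug\"umc\"u and Kauffman \cite{GK2} assigned matrices to these pieces. They showed that when the matrices satisfy the Yang-Baxter equation and a few compatibility identities, the resulting partition function matrix $Z(K)$ is invariant under Morse isotopy. We call such a choice of matrices a \textit{model}. Their theorem leaves open how much of $K$ is remembered by $Z(K)$. We prove the following.

\begin{enumerate}
\item Two diagrams represent the same knotoid in $S^2$ if and only if they have the same partition function matrix in each model of an explicit family. The models of this family are built from finite groups and consist of permutation matrices (Theorem \ref{thm:sphere}).
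\item Two Morse knotoid diagrams with their legs in the unbounded region are Morse isotopic if and only if they have the same partition function matrix in every model (Theorem \ref{thm:morse}).
\item Two arbitrary Morse knotoid diagrams are Morse isotopic if and only if the diagrams obtained by attaching \textit{tails}, which run from the endpoints to infinity, have the same partition functions in every model. This also gives a complete invariant of knotoids in $\mathbb{R}^2$ (Theorem \ref{thm:morse} and Corollary \ref{cor:planar}).
\end{enumerate}
No primeness or hyperbolicity is assumed. We have not been able to decide whether the tails can always be omitted in (3).

Many invariants of this kind have been studied. They include the biquandle counting matrices of G\"ug\"umc\"u and Nelson \cite{GN}, the pointed quandles of G\"ug\"umc\"u and Pflume \cite{GP}, the planar quandle invariants of Elhamdadi, Moltmaker and Saito \cite{EMS}, and the Hopf algebra invariants of Moltmaker and van der Veen \cite{MV}, which separate some pairs left unresolved in the planar knotoid table. To our knowledge, none of these families was known to be complete. The known classifications are geometric, by theta-curves \cite{Tu} and by double branched covers \cite{BBHL}.

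For classical knots the corresponding question was settled recently. Eisermann \cite{Ei} counted finite representations of the knot group with prescribed meridian and longitude, and showed that these counts are Yang-Baxter invariants. Biswas and Singh \cite{BS} proved that they determine the oriented knot, using Xu's profinite rigidity theorem for hyperbolic $3$-manifolds \cite{Xu2}; see also Darn\'e \cite{Da}. The preprints \cite{BS,Xu2} are essential inputs here. They do not apply directly, because the exterior of a knotoid has boundary of higher genus, and because a partition function sees only the labels at the two ends of the diagram. We show that these labels determine enough of the boundary to double the exterior, and we recover the knotoid from the double and its reflection. Doubling was used by Wilkes \cite{Wi} to detect the JSJ decomposition of a manifold with boundary.

The paper is arranged as follows. In Section \ref{sec:morse} we attach tails and a spatial graph to a Morse knotoid diagram. In Section \ref{sec:partition} we construct the models and identify what they count. In Section \ref{sec:rigid} we prove that these counts determine a planar knotoid. In Section \ref{sec:complete} we deduce the completeness theorems, and in Section \ref{sec:problems} we list some problems.

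\section{Morse knotoids}\label{sec:morse}

A knotoid diagram is oriented from its leg to its head. A \textit{planar} or \textit{spherical knotoid} is a class of diagrams in $\mathbb{R}^2$ or $S^2=\mathbb{R}^2\cup\{\infty\}$ under isotopy and the three Reidemeister moves. A planar diagram is \textit{normal} if its leg lies in the unbounded region. Every spherical knotoid has a normal diagram \cite{Tu}.

All our Morse knotoid diagrams are standard in the sense of \cite{GK2}, that is, the tangent vectors at both endpoints point upwards. \textit{Morse isotopy} is generated by the second and third Reidemeister moves and by planar isotopies that keep these two tangent directions fixed. We write $w$ for the writhe, $\rot$ for the total turning number of the tangent, and $K\cdot t$ for the algebraic intersection number of $K$ with the interior of an arc $t$.

\subsection{Tails}

\begin{definition}
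A \textit{pair of tails} for a Morse knotoid diagram $K$ consists of two disjoint simple arcs $t_0,t_1$ such that $t_0\cup K\cup t_1$ is a smooth generic immersed line. The arc $t_0$ comes from infinity along an upward vertical ray and ends at the leg. The arc $t_1$ starts at the head and leaves along an upward vertical ray. The pair is \textit{balanced} if $\rot(t_0)=\rot(t_1)=K\cdot t_0=0$.
\end{definition}

\begin{lemma}\label{lem:tails}
A balanced pair of tails exists, and it is unique up to isotopy fixed near the endpoints.
\end{lemma}

\begin{proof}
Removing small discs about the leg, the head and $\infty$ from $S^2$ leaves a pair of pants $P$. Its mapping class group relative to the boundary is free abelian on the three boundary twists. This group acts simply transitively on the isotopy classes of pairs of tails, because the tails cut $P$ into a disc. The three twists change $(\rot(t_0),\rot(t_1),K\cdot t_0)$ by $(\pm1,0,\pm1)$, $(0,\pm1,0)$ and $(\pm1,\pm1,0)$. These vectors form a basis of $\mathbb{Z}^3$.
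\end{proof}

\begin{definition}
Given a pair of tails, replace each $t_i$ by two parallel arcs: a left copy $o_i$ that always passes over $K$, and a right copy $u_i$ that always passes under $K$. The resulting diagram $K^\sharp$ consists of five oriented strands $o_0,u_0,K,o_1,u_1$. After truncation it has four free ends, and three adjacent endpoints at each of the leg and the head. Unless we say otherwise, $K^\sharp$ is formed with balanced tails. The \textit{twist number} of $K$ is $\tw(K)=K\cdot t_1$, computed with balanced tails.
\end{definition}

The integers $w,\rot,\tw$ are Morse isotopy invariants. They play the role of the biframing in \cite{MV}. By adding a \textit{$k$-fold spiral} we mean applying to $K$ the $k$-th power of the Dehn twist about a small circle round the head.

\begin{lemma}\label{lem:curls}
Let $K,K'$ be Morse diagrams of the same planar knotoid. Then $K'$ is Morse isotopic to a diagram obtained from $K$ by adding some curls and a $k$-fold spiral, with $k=\pm(\tw(K')-\tw(K))$. If $K$ and $K'$ have the same $w$, $\rot$ and $\tw$, they are Morse isotopic.
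\end{lemma}

\begin{proof}
Follow a sequence of moves and isotopies from $K'$ to $K$. As in \cite{Tr}, avoid each first Reidemeister move by keeping the curl it would delete, or by creating a cancelling pair of curls with the Whitney trick. The unwanted curls slide along the diagram by second and third moves, and we store them near the leg.

The tangent at each endpoint makes an integer number of turns during the sequence. After appending full rotations of the plane, this number is zero at the leg. Now keep both tangents vertical throughout, by compensating twists in small discs about the endpoints. We obtain a Morse isotopy that ends at $K$ with curls and a spiral at the head. Balanced tails for $K$ remain balanced for this diagram, which gives the value of $k$.

A curl has writhe $\pm1$ and rotation number $\pm1$, and two curls cancel when both signs are opposite. So a collection of curls with total writhe and total rotation number zero cancels completely. This proves the last statement.
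\end{proof}

In particular, each planar knotoid has a \textit{preferred} Morse diagram, with $w=\tw=0$ and $\rot\in\{0,1\}$, and this diagram is unique up to Morse isotopy.

\subsection{The spatial graph of a knotoid}

Regard $S^3$ as the suspension of $S^2$, with poles $v_+$ and $v_-$. Separating the strands at the crossings turns a planar diagram into an arc $K\subset S^3$, from the leg $v_0$ to the head $v_1$. Let $\Gamma$ be the union of this arc and the three suspension lines through $v_0$, $v_1$ and $\infty$. It is a complete graph on four vertices. Its edges are $K$, the edges $o_i$ from $v_i$ to $v_+$, the edges $u_i$ from $v_i$ to $v_-$, and the edge $c$ through $\infty$. Deleting $c$ gives Turaev's theta-curve.

Let $X$ be the exterior of $\Gamma$. Its boundary is the union of a pair of pants $B_v$ for each vertex $v$ and a meridional annulus $A_e$ for each edge $e$.

\begin{lemma}\label{lem:graph}
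If an orientation preserving homeomorphism of $S^3$ carries $\Gamma$ to $\Gamma'$ and respects the labels of the vertices, then $K$ and $K'$ represent the same planar knotoid.
\end{lemma}

\begin{proof}
The exterior of the three suspension lines is $P\times[0,1]$. We obtain an orientation preserving homeomorphism of $P\times[0,1]$ that preserves the top, the bottom and each vertical annulus, and takes the arc $K$ to $K'$. On the bottom it is isotopic to the identity, since it preserves each boundary circle of $P$ and the circles are free to rotate. We may also make it the identity on the vertical annuli. By \cite[Lemma 3.5]{Wa} it is then isotopic to a level preserving map, and hence to the identity, through homeomorphisms preserving the five faces. So $K$ and $K'$ are isotopic with their ends sliding on the vertical annuli. A generic such isotopy projects to planar isotopies and Reidemeister moves away from the endpoints; compare \cite{Tu,GK1}.
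\end{proof}

\subsection{The marked group}

Choose any pair of tails. A diagram of $\Gamma$ on $S^2$ is obtained from $K^\sharp$ without new crossings: join the three strands at the leg and the three at the head, join the far ends of $o_0,o_1$ at $v_+$ and those of $u_0,u_1$ at $v_-$, and draw $c$ through $\infty$. We use its Wirtinger presentation of $\pi(K)=\pi_1X$. Generators pass under the arcs from right to left. When an arc $x$ passes under $y$ at a crossing of sign $\epsilon$, the next arc is $y^{-\epsilon}xy^{\epsilon}$.

Let $\alpha,\beta$ be the generators of $o_0,o_1$. Let $\gamma,\gamma_0$ be the first and last arcs of $u_0$, and $\delta_0,\delta$ the first and last arcs of $u_1$. Let $m$ be the first arc of $K$. Suppose that $K$ passes successively under $y_1,\dots,y_r$ in $K^\sharp$, with signs $\epsilon_1,\dots,\epsilon_r$, and put
\[
\lambda=m^{-(\epsilon_1+\dots+\epsilon_r)}y_1^{\epsilon_1}\cdots y_r^{\epsilon_r}.
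\]
The last arc of $K$ is $\lambda^{-1}m\lambda$. The group $\pi(K)$ is presented by the arcs of $K^\sharp$, the crossing relations, and the vertex relations
\begin{equation}\label{eq:vertex}
\gamma_0\alpha=m,\qquad \delta_0\beta=\lambda^{-1}m\lambda .
\end{equation}
Indeed, these imply $\delta\beta=\gamma\alpha$, by sliding a loop under the diagram from bottom to top, so the relations at $v_\pm$ only define the meridian $\beta\alpha^{-1}=\delta^{-1}\gamma$ of $c$. The groups of the pairs of pants at $v_+,v_-,v_0,v_1$ are generated, respectively, by
\begin{equation}\label{eq:pants}
\{\alpha,\beta\},\qquad \{\gamma,\ \gamma\alpha\beta^{-1}\},\qquad \{\alpha,m\},\qquad \{\beta,\ \lambda^{-1}m\lambda\}.
\end{equation}

\begin{definition}
We call $\alpha,\beta,\gamma,m,\lambda$ the \textit{marked elements}. For a finite group $G$ and $\mathbf{x}=(x_\alpha,x_\beta,x_\gamma,x_m,x_\lambda)\in G^5$, let $\nu_K(G;\mathbf{x})$ be the number of homomorphisms $\pi(K)\to G$ that send the marked elements to $\mathbf{x}$. This number depends on the chosen tails.
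\end{definition}

\section{Partition functions of Morse knotoids}\label{sec:partition}

\subsection{Models}

A \textit{model} consists of a finite index set $\mathcal{I}$ and four matrices over a commutative ring: $R$ and $\overline{R}$ for the two crossings, $[M^{ab}]$ for the cup and $[M_{ab}]$ for the cap. The crossing matrices are mutually inverse solutions of the Yang-Baxter equation, the cup and cap matrices are mutually inverse, and the slide identities, which move a crossing past a cup or a cap, hold.

Fix indices at the endpoints and free ends of a Morse diagram. Its \textit{partition function} is the sum, over all indices on the other edges, of the product of the matrix entries at its cups, caps and crossings. We write $Z$ for the array of these values. For a Morse knotoid diagram it is a matrix, whose rows we index by the leg and whose columns we index by the head.

\begin{theorem}[{\cite[Theorem 4]{GK2}}]\label{thm:GK}
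In every model, $Z(K)$ is invariant under Morse isotopy.
\end{theorem}

The proof is local, so it applies equally to diagrams with several endpoints and free ends.

\begin{proposition}\label{prop:sharp}
In every model, $Z(K^\sharp)$ is a Morse isotopy invariant of $K$. If $Z(K^\sharp)=Z(K'^\sharp)$ in every model, then $Z(K)=Z(K')$ in every model.
\end{proposition}

\begin{proof}
The arcs $o_i$ lie over everything they meet, the arcs $u_i$ lie under everything they meet, and these four arcs are disjoint. So an isotopy of the tails changes $K^\sharp$ by Morse isotopy, and $Z(K^\sharp)$ is well defined by Lemma \ref{lem:tails}. A planar isotopy of $K$ with fixed end directions extends to an ambient isotopy that is a translation near each endpoint, and this keeps the tails balanced. Before a Reidemeister move on $K$, we can push the tails off the disc in which it takes place. This proves invariance.

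Given a model, add an index $*$ with $M^{**}=M_{**}=1$ and all other new cup and cap entries zero. Let $R$ and $\overline{R}$ transpose any pair of indices that contains $*$. A strand labelled $*$ keeps its label and can be erased, so this is again a model. The entries of $Z(K^\sharp)$ in which the four auxiliary strands are labelled $*$ include the original matrix $Z(K)$.
\end{proof}

\subsection{Models from finite groups}

Let $G$ be a finite group and $\omega\in G$. On $Q=G\times G$ define
\[
\mu(x,g)=g^{-1}xg,\qquad (x,g)\triangleright q=(x,\,x^{-1}g\,\mu(q)),\qquad \sigma(x,g)=(x,g\omega).
\]
Then $\mu(p\triangleright q)=\mu(q)^{-1}\mu(p)\mu(q)$, and it follows that $Q$ is a quandle and $\sigma$ is an automorphism of it. The second coordinate records a partial longitude, as in \cite{Ei}. We twist the usual crossing rule by $\sigma$, in the manner of the extended groups of virtual links \cite{SW}:
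\[
S_\omega(a,b)=\big(\sigma^{-1}(b)\triangleright a,\ \sigma(a)\big).
\]

\begin{definition}
An \textit{$\omega$-coloring} of an oriented diagram labels the edges between crossings by elements of $Q$, subject to the following rule. View a crossing of sign $\epsilon$ with both strands pointing upwards, and list its edges from left to right. Then $S_\omega^{\epsilon}$ takes the incoming pair of colors to the outgoing pair.
\end{definition}

The $1$-colorings are the ordinary quandle colorings. Suppose that the regions of a diagram carry an Alexander numbering, which increases by one from the right of a strand to its left. Let $n(e)$ be the number of the region to the right of the edge $e$. At a crossing, $n$ is greater by one on the two left edges than on the two right edges. Also $S_\omega=(\sigma^{-1}\times1)S_1(\sigma\times1)$, and $S_1$ commutes with $\sigma\times\sigma$. Therefore
\begin{equation}\label{eq:gauge}
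f \text{ is an $\omega$-coloring}\iff f_0(e)=\sigma^{n(e)}f(e)\text{ is a $1$-coloring}.
\end{equation}

Define $\RR(G,\omega)$ as follows. The index set is $Q\times\{\uparrow,\downarrow\}$. The entries $M^{ab}=M_{ab}$ are $1$ when $a,b$ have the same color and opposite arrows. An entry of $R$ or $\overline{R}$ is $1$ when its four indices orient the two strands and form an $\omega$-coloring of the crossing. All other entries are $0$.

\begin{lemma}\label{lem:model}
$\RR(G,\omega)$ is a model consisting of permutation matrices. In this model, $Z(K)$ depends only on the spherical knotoid represented by $K$.
\end{lemma}

\begin{proof}
A partition function counts the orientations and $\omega$-colorings with given values at the ends. This count does not involve the height function, which gives the cup, cap and slide identities. A tangle in a disc has an Alexander numbering, and a Reidemeister move does not change the numbers along the boundary. By \eqref{eq:gauge} and the quandle axioms, all three Reidemeister moves preserve the count. So we have a model. Since the count depends only on the diagram as drawn in $S^2$, it is a spherical invariant. Finally, $R$ and its inverse have all entries in $\{0,1\}$, so they are permutation matrices.
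\end{proof}

Thus $(Q,S_\omega)$ is a finite biquandle. The block of $Z(K)$ in which both arrows are $\uparrow$ is its counting matrix in the sense of \cite{GN}.

\begin{proposition}\label{prop:count}
Let $G$ be a finite group and $\mathbf{x}\in G^5$.
\begin{enumerate}
\item For any pair of tails, $\nu_K(G;\mathbf{x})$ is a sum of entries of $Z(K^\sharp)$ in the model $\RR(G,1)$, over a set of indices that depends only on $G$ and $\mathbf{x}$.
\item Let $K$ be normal, and choose tails so that $t_0$ does not cross $K$ and $K\cdot t_1=0$. Then $\nu_K(G;\mathbf{x})=0$ unless $x_\gamma x_\alpha=x_m$. When this equation holds, $\nu_K(G;\mathbf{x})$ is the entry of $Z(K)$ in the model $\RR(G,x_\beta)$ with color $(x_m,1)$ at the leg, color $(x_m,x_\lambda)$ at the head, and both arrows $\uparrow$.
\end{enumerate}
\end{proposition}

The tails in (2) exist, because $K\cdot t_1$ can be adjusted by twisting $t_1$ about the head.

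\begin{proof}
(1) Consider the $1$-colorings of $K^\sharp$ in which the first color of each of the five strands has second coordinate $1$. Applying $\mu$ identifies them with the assignments $\rho$ of elements of $G$ to the Wirtinger arcs that satisfy the crossing relations. Conversely, the coloring is recovered from $\rho$ by following each strand: passing under $y$ with sign $\epsilon$ changes $(x,g)$ to $(x,x^{-\epsilon}g\rho(y)^\epsilon)$. In particular the last color of $K$ is $(\rho(m),\rho(\lambda))$. Hence the relations \eqref{eq:vertex} and the prescribed values of the marked elements are conditions on the colors at the ten ends.

(2) Here $\gamma=\gamma_0=m\alpha^{-1}$. The arcs of $u_1$ can be eliminated using \eqref{eq:vertex} and the crossings along $u_1$. So $\pi(K)$ is generated by $\alpha$, $\beta$ and the arcs of $K$, with only the relations at the undercrossings of $K$. These relations do not involve $\alpha$.

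Put $\omega=x_\beta$. Give the closed curve $t_0\cup K\cup t_1\cup\{\infty\}$ in $S^2$ its Alexander numbering, with $n=0$ on the first edge of $K$. Subdivide $K$ also where it meets $t_1$. By \eqref{eq:gauge}, an $\omega$-coloring $f$ of $K$ is the same as a labelling $f_0=\sigma^nf$ that obeys the quandle rule at the self-crossings, and changes by $\sigma^\epsilon$ where $K$ passes under $o_1$ with sign $\epsilon$. As in (1), those with first color $(x_m,1)$ correspond bijectively to the homomorphisms $\rho$ taking $\alpha,\beta,m$ to $x_\alpha,\omega,x_m$.

The crossings with $o_1$ contribute no powers of $x_m$ to the last color. Their signs sum to zero, so the last value of $f_0$ is still $(x_m,\rho(\lambda))$. Each self-crossing raises $n$ on one passage and lowers it on the other, and $K\cdot t_1=0$. Hence $n=0$ on the last edge, and $f=f_0$ there.
\end{proof}

\section{Finite quotients of the marked group}\label{sec:rigid}

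\subsection{Results on profinite completions}

We write $\hp N$ for the profinite completion of $\pi_1N$, and use the same letter for a map and the homomorphisms it induces. Suppose that two finitely generated groups with tuples of marked elements have equally many homomorphisms to each finite group, for every choice of values on the marked elements. Then some isomorphism of their profinite completions matches the two tuples \cite[Proposition 3.1]{BS}. We also need three theorems.

\begin{theorem}[Xu \cite{Xu2}]\label{thm:xu}
Let $N,N'$ be orientable cusped hyperbolic $3$-manifolds of finite volume. Every isomorphism $\hp N\to\hp N'$ is induced, up to an inner automorphism, by a unique isometry $N\to N'$.
\end{theorem}

This combines \cite[Proposition 16.3]{Xu2} (restated in \cite[Theorem 1.1]{BS}), the isomorphism $\operatorname{Out}(\pi_1N)\cong\operatorname{Out}(\hp N)$ of \cite{Xu2}, and Mostow-Prasad rigidity.

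\begin{theorem}[Biswas and Singh {\cite[Theorem 1]{BS}}]\label{thm:bs}
Two oriented knots in $S^3$ are isotopic if some isomorphism of the profinite completions of their groups takes meridian to meridian and preferred longitude to preferred longitude.
\end{theorem}

The next theorem is due to Wilton and Zalesskii \cite{WZ2} and Wilkes \cite{Wi}. We use the form in \cite[Section 5, Theorem 5.5]{Xu1}.

\begin{theorem}\label{thm:jsj}
Let $N,N'$ be compact orientable irreducible $3$-manifolds with nonempty incompressible toral boundary. Write $N_x$ for the piece or torus at a vertex or edge $x$ of the JSJ graph. Each $\hp N_x$ embeds in $\hp N$. An isomorphism $\Psi\colon\hp N\to\hp N'$ induces an isomorphism $x\mapsto x'$ of JSJ graphs and isomorphisms $\Psi_x\colon\hp N_x\to\hp N'_{x'}$, each of which is a restriction of $\Psi$ followed by a conjugation. If the edge $e$ is incident to the vertex $v$, then $\Psi_e$ is the restriction of $\Psi_v$ up to conjugation in $\hp N'_{v'}$.
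\end{theorem}

Two standard facts accompany this theorem.
\begin{itemize}
\item[(a)] The conjugates of the completed vertex groups are the vertex stabilizers of a profinite tree with abelian edge stabilizers. A subgroup that fixes two vertices fixes an edge \cite[Section 4.1]{Ri}. So a nonabelian subgroup fixes at most one vertex.
\item[(b)] In the completed group of a cusped hyperbolic manifold, the closures of the cusp subgroups form a malnormal family \cite[Lemma 4.5]{WZ1}.
\end{itemize}

\subsection{The double of the exterior}

A \textit{local knot} of $\Gamma$ is a ball that meets $\Gamma$ in a single knotted subarc of an edge. Each edge other than $K$ lies on an unknotted cycle, so only the edge $K$ can contain a local knot. Let $K_+$ be the oriented cycle $o_0\cup K\cup o_1$. It has finitely many prime summands, so we can write
\[
\Gamma=\Gamma_0\# J,
\]
where $\Gamma_0$ has no local knots and the oriented knot $J$ is tied in the edge $K$. Tie $J$ inside the tube about this edge of $\Gamma_0$. Then $X=X_0\cup Y$, where $X_0$ is the exterior of $\Gamma_0$ and $Y$ is the exterior of $J$, glued along a meridional annulus. We omit $Y$ when $J$ is trivial. We use the notation $B_v$, $A_e$ for $X_0$ as well.

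An incompressible torus in $X_0$ bounds a solid torus in $S^3$, necessarily on the side containing $\Gamma_0$. So it bounds a nontrivial knot exterior in $X_0$. Choose a maximal family of disjoint, pairwise nonparallel, incompressible tori in $X_0$. The knot exteriors they bound are nested or disjoint. Let $E_1,\dots,E_p$ be the maximal ones, and put
\[
T_i=\partial E_i,\qquad W=X_0\setminus\bigcup_i\operatorname{int}E_i .
\]
Let $DX$ be the double of $X$ along its four pairs of pants, with reflection $\tau$. It contains the corresponding double $DW$.

\begin{lemma}\label{lem:double}
The interior of $DW$ has a complete hyperbolic metric of finite volume for which $\tau$ is an isometry. The manifold $DX$ is irreducible with incompressible toral boundary, and $DW$ is one of its JSJ pieces.
\end{lemma}

\begin{proof}
The manifold $X_0$ is irreducible because $\Gamma_0$ is connected. So is $W$, because a ball contains no incompressible torus. By maximality, every incompressible torus in $W$ is parallel to some $T_i$. Each essential simple closed curve in $B_v$ is parallel to a meridian, which is nonzero in homology. So the $B_v$ are incompressible and $DW$ is irreducible. Its boundary consists of at least six tori, so it is not a solid torus, and its boundary is incompressible.

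Let $F$ be an incompressible torus in $DW$, isotoped to meet the pairs of pants minimally. If it misses them, it is boundary parallel. Otherwise they cut $F$ into annuli with meridional boundary curves. Let $A$ be one of these annuli, lying in $W$, say. Cap it with two disjoint meridian discs to get a sphere that meets $\Gamma_0$ in two points. Two points disconnect a complete graph on four vertices only when they lie on one edge $e$. So the sphere bounds a ball that meets $\Gamma_0$ in a subarc of $e$, and this subarc is unknotted. Thus $A$ is parallel to an annulus in $\partial X_0$, across a solid torus that cannot contain any $T_i$. By minimality this annulus does not lie in a pair of pants, so it is a collared copy of $A_e$. Adjacent annuli of $F$ give the same edge $e$. The annuli closest to $A_e$ and to $\tau A_e$ have the same two boundary curves, so they make up $F$. Hence $F$ is parallel to the boundary torus $A_e\cup\tau A_e$.

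So $DW$ is atoroidal. It is not Seifert fibered, since an atoroidal Seifert manifold has at most three boundary components. Thurston's hyperbolization theorem gives the metric, with the pairs of pants totally geodesic and $\tau$ the reflection in them \cite{Th,Mo}.

The remaining parts of $DX$ are the $E_i$, the $\tau E_i$, and the double of $Y$ along two meridional annuli. The last is irreducible and has two boundary tori, which are therefore incompressible. None of these parts is a thickened torus. So $DW$ is a hyperbolic submanifold cut off by essential tori, and the second statement follows.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{thm:rigid}
Let $K,K'$ be Morse knotoid diagrams with arbitrary pairs of tails. If $\nu_K(G;\mathbf{x})=\nu_{K'}(G;\mathbf{x})$ for every finite group $G$ and every $\mathbf{x}\in G^5$, then $K$ and $K'$ represent the same planar knotoid.
\end{theorem}

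\begin{proof}
Primed symbols refer to $K'$. By the hypothesis, there is an isomorphism $\Phi\colon\hp X\to\hp X'$ that matches the marked elements.

\textit{Step 1. Passing to the doubles.} Take the base point on $B_{v_+}$. The group $\pi_1DX$ is generated by two copies $\pi(K)$, $\tau\pi(K)$ and by letters $z_v$, with $z_{v_+}=1$. The additional relations are
\[
z_v\,\tau(g)\,z_v^{-1}=g,
\]
where $g$ runs over the two generators listed for $v$ in \eqref{eq:pants}. The reflection exchanges the two copies and inverts each $z_v$. These relations involve only words in the marked elements, and the words are the same for $K$ and $K'$. So applying $\Phi$ to both copies and sending $z_v$ to $z'_v$ defines an isomorphism $\Psi\colon\hp DX\to\hp DX'$. It satisfies
\begin{equation}\label{eq:commute}
\Psi\tau=\tau'\Psi,\qquad \varphi'\Psi=\Phi\varphi,
\end{equation}
where $\varphi\colon DX\to X$ is the folding map.

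\textit{Step 2. The hyperbolic piece.} Put $H=\hp DW$ and $H'=\hp DW'$. By Lemma \ref{lem:double} and Theorem \ref{thm:jsj}, both $\Psi(H)$ and $H'$ are vertex stabilizers in the profinite tree of $DX'$. Both contain the nonabelian group $\langle\alpha',\beta'\rangle=\pi_1B'_{v_+}$. By (a) they stabilize the same vertex. So $\Psi(H)=H'$, the graph isomorphism matches $DW$ with $DW'$, and the vertex isomorphism there is $\Psi|_H$ up to an inner automorphism of $H'$.

By Theorem \ref{thm:xu}, $\Psi|_H$ is induced up to conjugation by an isometry. Truncating the cusps compatibly, we regard it as a homeomorphism $h\colon DW\to DW'$. By \eqref{eq:commute} and the uniqueness in Theorem \ref{thm:xu}, we have $h\tau=\tau'h$. So $h$ carries the fixed set of $\tau$ to that of $\tau'$, and $h(W)$ is $W'$ or $\tau'W'$. In the second case replace $h$ and $\Psi$ by $\tau'h$ and $\tau'\Psi$, which preserves \eqref{eq:commute}. Now $h(W)=W'$, and $h$ takes the pairs of pants to pairs of pants and the annuli to annuli.

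The group $H_1(X)$ is free abelian on $\alpha,\beta,m$. The six edge meridians have the classes
\[
\alpha,\quad\beta,\quad m,\quad m-\alpha,\quad m-\beta,\quad\beta-\alpha,
\]
which are distinct even up to sign. By the second equation in \eqref{eq:commute}, $h$ sends each meridian to a curve with the corresponding class in $H_1(X';\widehat{\mathbb{Z}})$. Hence $h(A_e)=A'_e$ for every edge, and the orientations of the meridians are preserved. It follows that $h(B_v)=B'_v$ for every vertex, with its boundary orientation. So $h\colon W\to W'$ preserves orientation.

\textit{Step 3. The knot exteriors.} Renumber so that $h(T_i)=T'_i$. By (b), the graph isomorphism of Theorem \ref{thm:jsj} matches $T_i$ with $T'_i$, and the edge isomorphism there is induced by $h|_{T_i}$. The branch of the JSJ graph beyond $T_i$ is the JSJ graph of $E_i$. It is a tree, since tori in $S^3$ separate, and it is matched with the branch beyond $T'_i$. The completion of an amalgamated product is the profinite pushout of the completions. So we can assemble the isomorphisms $\Psi_x$ on this branch one vertex at a time, correcting by inner automorphisms. We obtain an isomorphism
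\[
\hp E_i\longrightarrow\hp E'_i
\]
that agrees with $h$ on $\pi_1T_i$.

Let $a_i,l_i$ be the meridian and preferred longitude of the knot with exterior $E_i$. The longitude generates the kernel of $\pi_1T_i\to H_1(E_i;\widehat{\mathbb{Z}})$, so $h(l_i)=\pm l'_i$. The meridian generates the kernel of $H_1(T_i)\to H_1(V_i)$, where $V_i=S^3\setminus\operatorname{int}E_i$ is the complementary solid torus. By Mayer-Vietoris, $H_1(V_i)$ is the quotient of $H_1(W)$ by the six edge meridians and the $l_j$ with $j\ne i$. The map $h$ preserves the subgroup they generate, so $h(a_i)=\pm a'_i$. The two signs agree because $h$ preserves orientation. After reversing the primed knot if necessary, both signs are positive.

By Theorem \ref{thm:bs}, there is a homeomorphism $E_i\to E'_i$ taking $(a_i,l_i)$ to $(a'_i,l'_i)$. On $T_i$ it is isotopic to $h$. So $h$ extends over all the $E_i$, and then over the neighborhoods of the edges and vertices. We get an orientation preserving homeomorphism $(S^3,\Gamma_0)\to(S^3,\Gamma'_0)$ that respects the labels.

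\textit{Step 4. The local knot.} The group of $K_+$ is obtained from $\pi(K)$ by killing $\gamma$ and $\delta=\gamma\alpha\beta^{-1}$. In this quotient $m$ is a meridian, and $\lambda$ is the preferred longitude, because $o_0$ and $o_1$ pass under nothing. So $\Phi$ descends to an isomorphism as in Theorem \ref{thm:bs}, and $K_+=K'_+$.

We have $K_+=L\#J$ and $K'_+=L'\#J'$, where $L,L'$ are the corresponding cycles of $\Gamma_0,\Gamma'_0$. By Step 3, $L=L'$. Unique factorization of oriented knots \cite{Sc} gives $J=J'$. Therefore $\Gamma=\Gamma_0\#J$ and $\Gamma'=\Gamma'_0\#J'$ are equivalent as labelled graphs, and Lemma \ref{lem:graph} completes the proof.
\end{proof}

\section{Complete quantum invariants}\label{sec:complete}

\subsection{Spherical knotoids}

\begin{theorem}\label{thm:sphere}
Two Morse knotoid diagrams $K,K'$ represent the same knotoid in $S^2$ if and only if $Z(K)=Z(K')$ in the model $\RR(G,\omega)$ for every finite group $G$ and every $\omega\in G$.
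\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:model}. By the same lemma, for the converse we may replace $K$ and $K'$ by normal diagrams of the same spherical knotoids. Choose tails as in Proposition \ref{prop:count}(2). Then $\nu_K=\nu_{K'}$. By Theorem \ref{thm:rigid}, the normal diagrams are equivalent in the plane, and hence in $S^2$.
\end{proof}

Only the entries with both arrows $\uparrow$ were used, so we have the following.

\begin{corollary}
The biquandle counting matrices of \cite{GN}, taken over all finite biquandles, are a complete invariant of knotoids in $S^2$.
\end{corollary}

\subsection{Morse knotoids and planar knotoids}

\begin{lemma}\label{lem:integers}
Let $K,K'$ be Morse diagrams of the same planar knotoid. If $Z(K)=Z(K')$ in every model, then $K$ and $K'$ are Morse isotopic.
\end{lemma}

\begin{proof}
First take the index set $\{\uparrow,\downarrow\}$, and give weight zero to labellings that do not orient the strands. Give an oriented crossing the weight $A^{\pm1}$ according to its sign, and an oriented cup or cap the weight $t^{\pm1}$ according to the direction in which it turns. This is a model, and it gives the entry $A^{w(K)}t^{2\rot(K)}$. So $K$ and $K'$ have the same writhe and rotation number.

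Next take the bracket model of \cite[Section 4.2]{GK2}. A curl multiplies $Z$ by $-A^{\pm3}$ according to its writhe. A $k$-fold spiral at the head multiplies $Z$ on the right by $\Lambda^{\pm k}$, where $\Lambda=\operatorname{diag}(-A^2,-A^{-2})$. The curls in Lemma \ref{lem:curls} have total writhe zero, so $Z(K')=Z(K)\Lambda^{\pm k}$. At $A=1$ both crossing matrices are the transposition, and $Z(K)$ becomes a product of invertible cup and cap matrices and their transposes. Thus $\det Z(K)\neq0$, which forces $k=0$. So $\tw(K)=\tw(K')$, and Lemma \ref{lem:curls} applies.
\end{proof}

\begin{theorem}\label{thm:morse}
Let $K,K'$ be Morse knotoid diagrams.
\begin{enumerate}
\item They are Morse isotopic if and only if $Z(K^\sharp)=Z(K'^\sharp)$ in every model.
\item If both are normal, they are Morse isotopic if and only if $Z(K)=Z(K')$ in every model.
\end{enumerate}
\end{theorem}

\begin{proof}
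Necessity follows from Proposition \ref{prop:sharp} and Theorem \ref{thm:GK}. For sufficiency, the corresponding part of Proposition \ref{prop:count} gives $\nu_K=\nu_{K'}$ for suitable tails. By Theorem \ref{thm:rigid}, the diagrams represent the same planar knotoid. In both cases $Z(K)=Z(K')$ in every model, using Proposition \ref{prop:sharp} in case (1). Now apply Lemma \ref{lem:integers}.
\end{proof}

\begin{corollary}\label{cor:planar}
Two knotoids in $\mathbb{R}^2$ are equal if and only if their preferred Morse diagrams $K,K'$ satisfy $Z(K^\sharp)=Z(K'^\sharp)$ in the model $\RR(G,1)$ for every finite group $G$.
\end{corollary}

\begin{proof}
Preferred diagrams of the same planar knotoid are Morse isotopic, so necessity follows from Proposition \ref{prop:sharp}. Sufficiency follows from Proposition \ref{prop:count}(1) and Theorem \ref{thm:rigid}.
\end{proof}

\begin{remark}\label{rem:limits}
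The models $\RR(G,\omega)$ cannot classify planar knotoids without tails, since there are nontrivial planar knotoids that are trivial in $S^2$ \cite{Tu}. For planar multi-knotoids, even the collection of all models is insufficient without tails. A vertical arc with a circle beside it, and a vertical arc with a circle around it, both have the matrix $\big(\sum_{a,b}M^{ab}M_{ab}\big)I$. They are inequivalent, as the winding number of the circle about the leg shows.
\end{remark}

\section{Further Problems}\label{sec:problems}

\begin{itemize}
\item Planar knotoids without tails: Does Theorem \ref{thm:morse}(2) hold without the assumption that the diagrams are normal? By Theorem \ref{thm:sphere} and Lemma \ref{lem:integers}, the only remaining case is that of two distinct planar knotoids that become equal in $S^2$. Some models do depend on the position of the point at infinity \cite{GK2,MV}, but we do not know whether they always separate such a pair.

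\item Multi-knotoids: Do the partition functions with tails classify planar multi-knotoids? They separate the two diagrams of Remark \ref{rem:limits}. Our argument would need a version of Theorem \ref{thm:bs} for links.

\item Effective bounds: How large a group $G$ is needed to separate two distinct knotoids with at most $n$ crossings? The proof of Theorem \ref{thm:rigid} gives no explicit estimate.
\end{itemize}

\end{document}
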